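\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,slashed}
\usepackage[noadjust]{cite}

\begin{document}
\begin{titlepage}
\vspace*{1.6truecm}
\begin{center}
\boldmath
{\Large{\bf Weak annihilation amplitudes in $B\to PP$ decays\\[0.4em] without $SU(3)$ symmetry}}
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.7cm}

\begin{abstract}
\noindent
Global fits of the weak annihilation amplitudes in $B\to PP$ decays assume that flavour $SU(3)$ is exact, or broken only by form factors, decay constants and phase space. We determine the size of these amplitudes without this assumption. In the non-singlet sector we derive closed-form bounds which hold for arbitrary $SU(3)$ breaking, and we prove that they are optimal. Present branching fractions give $|\beta_1|\le0.081\pm0.008$, $|\beta_2|\le0.26\pm0.03$ and $|\beta_4+\beta_{4,EW}/4|\le0.013\pm0.001$. The singlet amplitudes, for which the $SU(3)$ fit allows values up to $0.3$, we calculate at ${\cal O}(\alpha_s)$ in the two-particle approximation that is standard in QCD factorization. Apart from one known scalar-penguin term, all six are proportional to a single real integral, which has no endpoint divergence and does not depend on the shape of the $B$-meson distribution amplitudes. At this accuracy we obtain $|\beta_{S1}|\lesssim0.011$, $|\beta_{S2}|\lesssim0.004$ and $|\beta_{S4}|\lesssim0.001$.
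\end{abstract}
\end{titlepage}

\section{Introduction}

Decays of $B_{(s)}$ mesons into two light pseudoscalars $P$ are among the main sources of information on CP violation in the quark sector. Their measurement has reached the point where even the modes $B^0\to K^+K^-$ and $B_s\to\pi^+\pi^-$, in which both constituents of the initial meson must annihilate, are observed~\cite{LHCbAnn}.

On the theory side, QCD factorization (QCDF)~\cite{BBNS1,BBNS2,BN} computes the amplitudes in the heavy-quark limit. Weak annihilation is a power correction to this limit. Its non-singlet amplitudes $\beta_i$ contain endpoint divergences and are usually modelled. Less is known about the singlet amplitudes $\beta_{Si}$, in which an $\eta^{(\prime)}$ is produced from gluons. Their diagrams were discussed in~\cite{BNsinglet}, but the standard treatment~\cite{BN} retains only one chirally enhanced term of $\beta_{S3}$.

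An alternative is to extract the annihilation amplitudes from data. Huber and Tetlalmatzi-Xolocotzi~\cite{HT} related the QCDF amplitudes to the topological and $SU(3)$-irreducible ones and fitted the latter. They found that the best constrained annihilation amplitudes lie below $0.04$, that $\beta_4$ and $\beta_{S4}$ are at most about $0.1$, and that $\beta_{S1}$ and $\beta_{S2}$ can reach $0.3$. Exact $SU(3)$ has since been found to describe the data poorly~\cite{Berthiaume,BRV}. Good fits are obtained if the symmetry is broken by form factors and decay constants, as shown in~\cite{BRV} for pions and kaons and by Fang et al.~\cite{Fang} for the whole nonet. The latter analysis is the most complete to date, and it sees no strong sign of annihilation beyond the level of $\Lambda_{\rm QCD}/m_b$. It still takes the QCDF coefficients to be the same in all channels, and it leaves the singlet amplitudes as free parameters.

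In the present work we address both points. We first let the amplitudes depend on the channel in an arbitrary way and solve the resulting extremal problem exactly. This gives the best bounds on $\beta_1$, $\beta_2$ and $\beta_4$ that the branching fractions can provide without $SU(3)$. We then calculate the singlet amplitudes, and find that the terms missing so far are finite at ${\cal O}(\alpha_s)$.

Several ingredients come from earlier work. The $K\bar K$ modes were proposed as probes of rescattering in~\cite{GR}, and the two pure annihilation modes were analysed with $SU(3)$ in~\cite{FJV}. Our single-channel inequality is of the type introduced in~\cite{FM,Charles}. The leading-power gluonic terms in decays to $\eta^{(\prime)}$ were identified in~\cite{BNsinglet,WZ}, and the role of the spectator momentum in non-singlet annihilation was stressed in~\cite{LSWW}. To our knowledge the optimal joint bound in Eq.~(\ref{eq:joint}) and the singlet coefficients in Eqs.~(\ref{eq:bS}) and~(\ref{eq:AS}) are new.

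Sections~\ref{sec:H} and~\ref{sec:amp} introduce the Hamiltonian and the amplitudes. The bounds are derived in section~\ref{sec:bounds} and the singlet amplitudes in section~\ref{sec:singlet}. Section~\ref{sec:input} lists the input, section~\ref{sec:results} contains the numerical results and their limitations, and section~\ref{sec:concl} concludes.

\section{Effective Hamiltonian}
\label{sec:H}

With $\lambda_p=V_{pb}V_{pD}^*$ for $D=d,s$ we write
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\Bigl[\lambda_u\sum_{i=1,2}C_i(Q_i^u-Q_i^c)-\lambda_t\Bigl(\sum_{i=1,2}C_iQ_i^c+\sum_{i=3}^{10}C_iQ_i\Bigr)\Bigr]+{\rm h.c.}
\end{equation}
The operators are those of~\cite{BN},
\begin{align}
Q_1^p&=(\bar pb)_{V-A}(\bar Dp)_{V-A},\qquad
Q_{3,5}=(\bar Db)_{V-A}\sum_q(\bar qq)_{V\mp A},\nonumber\\
Q_{9,7}&=(\bar Db)_{V-A}\sum_q\tfrac32e_q(\bar qq)_{V\mp A},
\end{align}
and each even-numbered operator is the colour-crossed partner of its predecessor. The labels 1 and 2 are interchanged with respect to~\cite{HT,Fang}. The chromomagnetic operator has the flavour structure of a QCD penguin and is not displayed.

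\section{Amplitudes for arbitrary $SU(3)$ breaking}
\label{sec:amp}

\subsection{Topological and QCDF amplitudes}

The amplitude of any channel $f$ has the form
\begin{equation}
{\cal A}_f=i\frac{G_F}{\sqrt2}\bigl[\lambda_uU_f+\lambda_tP_f\bigr].
\end{equation}
We label $B^-\to K^-K^0$, $\bar B^0\to\bar K^0K^0$ and $\bar B^0\to K^+K^-$ by $-0$, $00$ and $+-$. These modes belong to one isospin multiplet, so that no $SU(3)$ is needed to write
\begin{equation}
U_{-0}=A+T_P,\qquad U_{00}=T_P+2T_{PA},\qquad U_{+-}=E+2T_{PA}.
\label{eq:U}
\end{equation}
The connection to QCDF is~\cite{HT}
\begin{equation}
E=A_{M_1M_2}\beta_1,\qquad A=A_{M_1M_2}\beta_2,\qquad
A_{M_1M_2}\beta_i=f_Bf_{M_1}f_{M_2}\,b_i,
\end{equation}
with $A_{M_1M_2}=m_B^2F_0^{B\to M_1}(0)f_{M_2}$. The quantities $T_P$ and $T_{PA}$ are the differences between the up and charm versions of the penguin and of the penguin-annihilation amplitude. We impose the same QCDF-motivated conditions as~\cite{HT,Fang},
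\begin{equation}
T_{PA}=0,\qquad |T_P|\le t,
\label{eq:side}
\end{equation}
and keep $t$ as a parameter. If the first condition is dropped, our bounds apply to $E+2T_{PA}$ and $A-2T_{PA}$, with $t$ a limit on $|U_{00}|$.

Notice that Eq.~(\ref{eq:U}) is invariant under
\begin{equation}
(A,\,E,\,T_P,\,T_{PA})\to(A+z,\;E-z,\;T_P-z,\;T_{PA}+z/2).
\end{equation}
In~\cite{HT} this freedom is used to remove $A_6^T=(A-E)/4$, and $T_{PA}=0$ is then required in addition. The equality $\beta_2=\beta_1$ obtained there is therefore an input. We do not impose it.

For $\bar B_s\to\pi^+\pi^-$, labelled by $s$, we have~\cite{BN}
\begin{equation}
U_s=f_{B_s}f_\pi^2\,b_1,\qquad P_s=-2f_{B_s}f_\pi^2\bigl(b_4+\tfrac14b_{4,EW}\bigr).
\end{equation}
These coefficients are not assumed to equal those of the $K\bar K$ modes.

\subsection{The penguin triangle}

An operator with $\Delta I=1/2$ generates only the flavour structures of $T_P$ and $T_{PA}$, and both cancel in $U_{-0}-U_{00}+U_{+-}=A+E$. This combination is thus the $\Delta I=3/2$ amplitude. Its $\lambda_t$ counterpart is purely electroweak,
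\begin{equation}
\Delta\equiv P_{-0}-P_{00}+P_{+-}=-\tfrac32A_{M_1M_2}(\beta_{3,EW}+\beta_{4,EW}).
\end{equation}
Up to $\Delta I=1/2$ terms, Fierz symmetry gives $Q_9=\frac32Q_2^u$, $Q_{10}=\frac32Q_1^u$ and $Q_1^u=Q_2^u$. As in $B\to\pi\pi$~\cite{GPY}, the contribution of $Q_{9,10}$ is then fixed by isospin,
\begin{equation}
\Delta\big|_{Q_{9,10}}=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\,(A+E).
\label{eq:ETR}
\end{equation}
This leaves out $Q_{7,8}$ and isospin violation, and the accuracy of such relations is under debate~\cite{Fang,BL}. We therefore require only
\begin{equation}
|\Delta|\le\delta,
\label{eq:delta}
\end{equation}
and also give the result for unrestricted $\Delta$.

\section{Optimal bounds on the non-singlet amplitudes}
\label{sec:bounds}

\subsection{A single channel}

We convert each CP-averaged branching fraction into a number $R_f$ through
\begin{equation}
{\cal B}_f=\frac{G_F^2}{2}\,\frac{\tau_B|\vec p\,|}{8\pi m_B^2}\,R_f^2,
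\label{eq:R}
\end{equation}
where $\vec p$ is the final-state momentum in the $B$ rest frame. We further define
\begin{equation}
u_f=|\lambda_u|U_f,\quad p_f=|\lambda_t|P_f,\quad
c=\frac{\Re(\lambda_u\lambda_t^*)}{|\lambda_u\lambda_t|},\quad s=\sqrt{1-c^2}.
\end{equation}
For $B^-$ and $\bar B^0$ decays the CP average is $R_f^2=|u_f|^2+|p_f|^2+2c\,\Re(u_fp_f^*)$, or
\begin{equation}
R_f^2=|p_f+cu_f|^2+s^2|u_f|^2=|u_f+cp_f|^2+s^2|p_f|^2.
\label{eq:squares}
\end{equation}
Hence $|u_f|$ and $|p_f|$ are at most $R_f/s$. For the $+-$ mode this means
\begin{equation}
|E|\le\frac{R_{+-}}{s|\lambda_u|},
\label{eq:E}
\end{equation}
with equality for $p_{+-}=-cu_{+-}$. In terms of
\begin{equation}
g_f^\pm(z)=\sqrt{R_f^2-s^2z^2}\pm|c|z,\qquad 0\le z\le R_f/s,
\end{equation}
Eq.~(\ref{eq:squares}) and the triangle inequality also give
\begin{equation}
g_f^-(|u_f|)\le|p_f|\le g_f^+(|u_f|),\qquad |u_f|\le g_f^+(|p_f|).
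\label{eq:g}
\end{equation}
The function $g_f^-$ is decreasing. The function $g_f^+$ is concave, takes its maximum $R_f/s$ at $z=|c|R_f/s$, and decreases beyond that point.

\subsection{The $K\bar K$ system}

Let $\hat t=|\lambda_u|t\le R_{00}$, $\hat\delta=|\lambda_t|\delta$ and $e=|\lambda_uE|$, and define
\begin{equation}
m(e)=g_{00}^-(\hat t\,)-g_{+-}^+(e)-\hat\delta.
\end{equation}
We consider $|c|R_{-0}/s\le m(e)\le R_{-0}/s$, which for our central input holds for every allowed $e$. We claim that all amplitudes which reproduce the three branching fractions and obey Eqs.~(\ref{eq:side}) and~(\ref{eq:delta}) satisfy
\begin{equation}
|\lambda_uA|\le\hat t+g_{-0}^+\bigl(m(e)\bigr),
\label{eq:joint}
\end{equation}
and that equality can be reached for every $e$.

To prove the inequality, we note from Eq.~(\ref{eq:g}) that $|p_{00}|\ge g_{00}^-(\hat t\,)$ and $|p_{+-}|\le g_{+-}^+(e)$. Eq.~(\ref{eq:delta}) then implies $|p_{-0}|\ge m(e)$. Since $m(e)$ lies on the decreasing branch of $g_{-0}^+$, it follows that $|u_{-0}|\le g_{-0}^+(m(e))$. Finally $|\lambda_uA|=|u_{-0}-u_{00}|\le|u_{-0}|+\hat t$, which is Eq.~(\ref{eq:joint}).

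To prove optimality, let $\sigma=\pm1$ be the sign of $c$ and choose the real values
\begin{align}
u_{00}&=\sigma\hat t,& u_{+-}&=-\sigma e,& u_{-0}&=-\sigma g_{-0}^+(m(e)),\nonumber\\
p_{00}&=g_{00}^-(\hat t\,),& p_{+-}&=g_{+-}^+(e),& p_{-0}&=m(e).
\label{eq:extremal}
\end{align}
Each pair solves Eq.~(\ref{eq:squares}). Moreover $p_{-0}-p_{00}+p_{+-}=-\hat\delta$, and $|u_{-0}-u_{00}|$ equals the right-hand side of Eq.~(\ref{eq:joint}).

The bound is largest when $g_{+-}^+(e)=R_{+-}/s$. The optimal bound on $A$ alone is therefore
\begin{equation}
|\lambda_uA|\le\hat t+|c|m_0+\sqrt{R_{-0}^2-s^2m_0^2},\qquad
m_0=g_{00}^-(\hat t\,)-\frac{R_{+-}}{s}-\hat\delta.
\label{eq:A}
\end{equation}
If $\Delta$ is unrestricted, $p_{-0}$ can be placed at the maximum of $g_{-0}^+$, and the optimal bound becomes
\begin{equation}
|\lambda_uA|\le\hat t+R_{-0}/s.
\label{eq:Afree}
\end{equation}
For arbitrary $SU(3)$ breaking the amplitudes of the other isospin multiplets are independent parameters. No measurement in those channels can therefore lower these bounds.

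The direct CP asymmetry obeys $|A_{\rm CP}|R_f^2=2s|\Im(u_fp_f^*)|$. Together with $|p_{-0}|\ge m_0$, it limits the component of $A+T_P$ that is orthogonal to $P_{-0}$ in the complex plane,
\begin{equation}
|(A+T_P)_\perp|\le\frac{R_{-0}^2}{2s|\lambda_u|m_0}\,|A_{\rm CP}(K^-K^0)|.
\label{eq:perp}
\end{equation}

\subsection{The decay $B_s\to\pi^+\pi^-$}

Here the width difference $y_s=\Delta\Gamma_s/(2\Gamma_s)$ matters. With the Standard Model mixing phase, the light and heavy eigenstates decay with amplitudes proportional to $p_s+cu_s$ and $su_s$, respectively, where $c$ and $s$ now refer to $D=s$. The time-integrated branching fraction thus measures
\begin{equation}
R_s^2=\frac{|p_s+cu_s|^2}{1+y_s}+\frac{s^2|u_s|^2}{1-y_s}.
\label{eq:Rs}
\end{equation}
Applying the Cauchy--Schwarz inequality to $p_s=(p_s+cu_s)-cu_s$ gives
\begin{equation}
|\lambda_tP_s|\le R_s\sqrt{1+y_s+(1-y_s)\,c^2/s^2},
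\label{eq:Ps}
\end{equation}
whatever the value of $U_s$. The bound is attained because $p_s+cu_s$ and $u_s$ are independent. For given $|u_s|$, Eq.~(\ref{eq:Rs}) places $p_s$ on a circle around $-cu_s$, so that $|p_s|$ ranges between
\begin{equation}
\Biggl|\sqrt{(1+y_s)\Bigl(R_s^2-\frac{s^2|u_s|^2}{1-y_s}\Bigr)}\;\pm\;|cu_s|\Biggr|.
\label{eq:Pstwo}
\end{equation}

\section{Singlet amplitudes in QCD factorization}
\label{sec:singlet}

\subsection{Diagrams and distribution amplitudes}

In a singlet annihilation amplitude the quark pair created at the weak vertex forms $M_1$, while $M_2=\eta^{(\prime)}$ is attached by gluons. The quark component of $M_2$ first contributes at ${\cal O}(\alpha_s^2)$, so at ${\cal O}(\alpha_s)$ we need its two-gluon component. We work at the accuracy of the non-singlet calculation in~\cite{BBNS2,BN}, i.e.\ at tree level, with massless light quarks and with two-particle distribution amplitudes up to twist three. The diagrams fall into three classes.
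\begin{itemize}
\item Both gluons leave the initial quarks. This is a part of the $B\to\eta^{(\prime)}$ form factor~\cite{BNsinglet} and is not counted in $b_{Si}$.
\item Both gluons leave the final quarks. For $(V-A)\otimes(V\mp A)$ operators the $B$ meson supplies $p_B^\mu$, and the result vanishes by current conservation. The Fierz-transformed scalar operators give the chirally enhanced term of~\cite{BN}, which we call $A^f_{S3}$.
\item One gluon leaves the initial and one the final quarks. We calculate this class below.
\end{itemize}

Let $q_1=m_Bn_+/2$ and $q_2=m_Bn_-/2$ be the momenta of $M_1$ and $M_2$. The quark and antiquark in $M_1$ carry $yq_1$ and $\bar yq_1$, with $\bar y=1-y$. The gluon from the initial state has momentum $k_1=xq_2$, colour $a$ and polarization $\varepsilon_1$. The other one has $k_2=\bar xq_2$, $b$ and $\varepsilon_2$. The polarizations are transverse to $q_1$ and $q_2$, and their complex conjugation is understood. The spectator has momentum $l$, and $\omega=n_-\!\cdot l$.

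The twist-two projector of $M_1$ is $\frac{i}{4}f_{M_1}\slashed q_1\gamma_5\,\Phi_{M_1}(y)$. Without three-particle amplitudes, that of the $B$ meson reads~\cite{BF}
\begin{equation}
-\frac{if_Bm_B}{4}\,\frac{1+\slashed p_B/m_B}{2}
\Bigl[\phi_+(\omega)\slashed n_++\phi_-(\omega)\Bigl(\slashed n_--\omega\gamma_\perp^\nu\frac{\partial}{\partial l_\perp^\nu}\Bigr)\Bigr]\gamma_5,
\label{eq:Bproj}
\end{equation}
with $\int d\omega\,\phi_\pm=1$. It acts on kernels that do not depend on $n_+\!\cdot l$, and $l_\perp$ is set to zero after differentiation. Both projectors carry a colour factor $1/N_c$.

We define the antisymmetric transverse tensor by
${\rm Tr}[\slashed q_1\gamma_5\gamma_\perp^\nu\slashed q_2\gamma_\perp^\mu]=2im_B^2\epsilon_\perp^{\mu\nu}$, so that $\epsilon_\perp^{\mu\nu}\epsilon_{\perp\mu\nu}=2$. The product of the two gluon fields is replaced by
\begin{equation}
\varepsilon_{1\mu}^a\varepsilon_{2\nu}^b\;\to\;
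\frac{f^S_{M_2}}{24N_c}\,\delta^{ab}\epsilon_{\perp\mu\nu}\,\frac{\Phi_g(x)}{x\bar x},\qquad
f^S_{M_2}=\sqrt2f^q_{M_2}+f^s_{M_2}.
\label{eq:gproj}
\end{equation}
Contracting the indices shows that the light-cone matrix element of $G_{\mu z}\tilde G^{\mu z}$ then has the prefactor $C_Ff^S_{M_2}(q_2\!\cdot\!z)^2/6$, which is the normalization of~\cite{BJ}. We take Eq.~(\ref{eq:gproj}) as the definition of the sign of $\Phi_g$, and only its magnitude enters our numbers. Bose symmetry requires $\Phi_g(x)=-\Phi_g(\bar x)$, and
\begin{equation}
\Phi_g(x)=x^2\bar x^2\sum_{n=2,4,\dots}B_n^g\,C_{n-1}^{5/2}(2x-1).
\label{eq:Phig}
\end{equation}
There is no two-gluon amplitude of twist three, since the corresponding operators have an odd number of transverse indices and cannot create a spin-zero meson.

\subsection{The mixed diagrams}

Each quark line absorbs the colour of one gluon, so both weak currents are colour octets. They arise with a factor of 2 from $\delta_{il}\delta_{kj}=\delta_{ij}\delta_{kl}/N_c+2T^A_{ij}T^A_{kl}$. The sum of the four diagrams factorizes into a heavy and a light vertex,
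\begin{equation}
\langle Q\rangle=2g_s^2\,\frac{\delta^{ab}}{4N_c^2}\,H_\mu L^\mu.
\label{eq:HL}
\end{equation}
For a scalar operator the heavy vertex would be a scalar that is linear in $\varepsilon_1$ and built from $q_1$ and $q_2$. No such quantity exists, so only vector and axial currents contribute.

On the light line the eikonal terms vanish because $\varepsilon_2\cdot q_1=0$, and the factor $\bar x$ cancels between numerators and propagators. With $\Gamma^\mu=\gamma^\mu(1\mp\gamma_5)$ we find
\begin{align}
L^\mu&=-\frac{if_{M_1}}{4m_B^2}\int_0^1dy\,\Phi_{M_1}(y)\,
{\rm Tr}\Bigl[\slashed q_1\gamma_5\Bigl(\frac{\slashed\varepsilon_2\slashed q_2\Gamma^\mu}{y}-\frac{\Gamma^\mu\slashed q_2\slashed\varepsilon_2}{\bar y}\Bigr)\Bigr]\nonumber\\
&=\frac{f_{M_1}}{2}\,\epsilon_\perp^{\mu\nu}\varepsilon_{2\nu}\int_0^1dy\,\frac{\Phi_{M_1}(y)}{y\bar y}\;\mp\;\kappa\,\varepsilon_2^\mu.
\label{eq:L}
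\end{align}
The constant $\kappa$ comes from the axial current and will drop out. Thus $L^\mu$ is transverse and independent of $x$. The twist-three projectors of $M_1$ contain an even number of Dirac matrices and give a vanishing trace.

On the heavy line we keep the spectator momentum. With $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$ and $p_b=p_B-l$, the Dirac equations for the two spinors bring the vertex into the form
\begin{equation}
\bar v(l)\Bigl[\frac{\slashed\varepsilon_1\slashed k_1\Gamma^\mu}{2k_1\!\cdot l}-\frac{\Gamma^\mu\slashed k_1\slashed\varepsilon_1}{2k_1\!\cdot p_b}
+\Bigl(\frac{\varepsilon_1\!\cdot p_b}{k_1\!\cdot p_b}-\frac{\varepsilon_1\!\cdot l}{k_1\!\cdot l}\Bigr)\Gamma^\mu\Bigr]u(p_b),
\label{eq:Hkernel}
\end{equation}
which vanishes for $\varepsilon_1\to k_1$ as it must. The first two terms are homogeneous of degree zero in $k_1$. Their projection $h^\mu$ is therefore independent of $x$. It is also finite, because $\slashed n_-\gamma_5\slashed\varepsilon_1\slashed k_1=0$ leaves $1/\lambda_B=\int d\omega\,\phi_+/\omega$ as the only inverse moment.

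The eikonal terms vanish at $l_\perp=0$ and contribute only through the derivative in Eq.~(\ref{eq:Bproj}). That of the $b$ quark is smaller than that of the spectator by $\omega/m_b$ and is dropped. For transverse $\mu$ the trace multiplying the derivative is
\begin{equation}
{\rm Tr}\Bigl[\frac{1+\slashed p_B/m_B}{2}\,\gamma_\perp^\nu\gamma_5\gamma_\perp^\mu(1-\gamma_5)\Bigr]=2g_\perp^{\mu\nu}.
\end{equation}
With $k_1\!\cdot l=xm_B\omega/2$ we obtain
\begin{equation}
H^\mu=h^\mu+\frac{if_Bm_B}{4}\int d\omega\,\omega\phi_-(\omega)\,2\varepsilon_1^\mu\Bigl(-\frac{2}{xm_B\omega}\Bigr)
=h^\mu-\frac{if_B}{x}\,\varepsilon_1^\mu.
\label{eq:H}
\end{equation}

The coefficient of $1/x$ can be checked without the projector. For a massless on-shell spectator in an $S$ wave, $\bar v\gamma^\mu\gamma_5u$ is proportional to $l^\mu$, and its average must equal $if_Bp_B^\mu$. If $\theta$ is the angle between the spectator and $M_2$, rotational invariance gives
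\begin{equation}
\Bigl\langle\frac{l_\perp^\mu l_\perp^\nu}{\omega}\Bigr\rangle
=-\frac{g_\perp^{\mu\nu}}{2}\bigl\langle l^0(1+\cos\theta)\bigr\rangle
=-\frac{g_\perp^{\mu\nu}}{2}\langle l^0\rangle.
\end{equation}
Inserting this into the last term of Eq.~(\ref{eq:Hkernel}) reproduces $-if_B\varepsilon_1^\mu/x$ for any radial wave function. The result also agrees with the two-particle $1/E_\gamma^2$ term of the axial form factor in $B\to\gamma\ell\nu$~\cite{BBJW}.

\subsection{The singlet coefficients}

We now apply Eq.~(\ref{eq:gproj}) to Eq.~(\ref{eq:HL}). The product $h_\mu L^\mu$ is independent of $x$, and the antisymmetry of $\Phi_g$ gives
\begin{equation}
\int_0^1dx\,\frac{\Phi_g(x)}{x\bar x}=0.
\label{eq:cancel}
\end{equation}
All of $h^\mu$ therefore cancels, including the term enhanced by $m_B/\lambda_B$. In the remainder, $\kappa$ multiplies $\varepsilon_1\cdot\varepsilon_2$ and is removed by $\epsilon_{\perp\mu\nu}$. Left- and right-handed light currents thus give the same result,
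\begin{equation}
\langle Q\rangle=8\pi\alpha_s\,\frac{C_F}{2N_c}\,(-if_B)\,\frac{f_{M_1}}{2}\,\frac{2f^S_{M_2}}{24N_c}
\int_0^1dy\,\frac{\Phi_{M_1}(y)}{y\bar y}\int_0^1dx\,\frac{\Phi_g(x)}{x^2\bar x}.
\end{equation}
In the QCDF amplitude the coefficients $b_{Si}$ multiply $if_Bf_{M_1}f^S_{M_2}$, where $f^S_{M_2}$ comes from the flavour trace of $M_2$. If the field $\bar D$ annihilates the spectator, the octet currents stem from $Q_{1,4,6,8,10}$. If it creates the quark of $M_1$, they stem from $Q_{2,3,9}$, while $Q_{5,7}$ become scalar operators and drop out. Adding the term $A^f_{S3}$, our result is
\begin{align}
b_{S1}&=\frac{C_F}{N_c^2}\,C_1A_S,&
b_{S2}&=\frac{C_F}{N_c^2}\,C_2A_S,\nonumber\\
b_{S4}&=\frac{C_F}{N_c^2}(C_4+C_6)A_S,&
b_{S3}&=\frac{C_F}{N_c^2}\bigl[C_3A_S+(C_5+N_cC_6)A^f_{S3}\bigr],\nonumber\\
b_{S4,EW}&=\frac{C_F}{N_c^2}(C_{10}+C_8)A_S,&
b_{S3,EW}&=\frac{C_F}{N_c^2}\bigl[C_9A_S+(C_7+N_cC_8)A^f_{S3}\bigr],
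\label{eq:bS}
\end{align}
with
\begin{align}
A_S&=-\frac{\pi\alpha_s}{6}\int_0^1dy\,\frac{\Phi_{M_1}(y)}{y\bar y}\int_0^1dx\,\frac{\Phi_g(x)}{x^2\bar x}\nonumber\\
&=\pi\alpha_s\bigl(1+a_2^{M_1}+a_4^{M_1}+\dots\bigr)\sum_{n=2,4,\dots}\frac{n(n+3)}{12}\,B_n^g.
\label{eq:AS}
\end{align}
Here $a_n^{M_1}$ are the Gegenbauer moments of $\Phi_{M_1}$. The second line follows by partial integration from $3C_{n-1}^{5/2}=(C_n^{3/2})'$, using $2C_n^{3/2}(1)=(n+1)(n+2)$ and $\int_{-1}^1C_n^{3/2}=2$ for even $n$.

Both integrals converge at their endpoints, in contrast to their non-singlet counterparts. The quantity $A_S$ is real, and the $B$ meson enters only through $f_B$. Ratios such as $b_{S2}/b_{S1}=C_2/C_1$ are free of hadronic input at this order.

\section{Input parameters}
\label{sec:input}

We take the branching fractions, the CKM factors and $y_s=0.0635$ from the compilation in~\cite{BRV}. The more recent measurement of $B^\pm\to K_SK^\pm$~\cite{LHCbKsh} is not included. The CKM factors give
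\begin{align}
D=d:&\quad|\lambda_u|=3.63\times10^{-3},\quad|\lambda_t|=8.51\times10^{-3},\quad c=0.024,\nonumber\\
D=s:&\quad|\lambda_u|=8.39\times10^{-4},\quad|\lambda_t|=4.08\times10^{-2},\quad c=-0.427.
\end{align}
Table~\ref{tab:input} lists the values of $R_f$. The condition $|T_P|<0.02\,A_{M_1M_2}$ of~\cite{Fang} corresponds to $t=0.03~{\rm GeV}^3$ for kaon pairs. To convert the bounds into values of $\beta_i$ we use the fixed unit $A_{M_1M_2}=1.25~{\rm GeV}^3$ of~\cite{HT}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Channel & ${\cal B}_f\ [10^{-6}]$ & $\tau_B$ [ps] & $R_f\ [10^{-3}\,{\rm GeV}^3]$\\
\hline
$B^-\to K^-K^0$ & $1.32\pm0.17$ & $1.638$ & $1.451\pm0.093$\\
$\bar B^0\to\bar K^0K^0$ & $1.21\pm0.16$ & $1.517$ & $1.444\pm0.095$\\
$\bar B^0\to K^+K^-$ & $0.079\pm0.015$ & $1.517$ & $0.369\pm0.035$\\
$\bar B_s\to\pi^+\pi^-$ & $0.766\pm0.096$ & $1.520$ & $1.148\pm0.072$\\
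\hline
\end{tabular}
\caption{Experimental input and the quantities $R_f$ of Eq.~(\ref{eq:R}).\label{tab:input}}
\end{table}

For the singlet amplitudes we choose $M_1=\pi$ and $\mu=m_b/2$, with $\alpha_s=0.30$ and the leading-order coefficients~\cite{BBNS2} $C_1=1.19$, $C_2=-0.39$, $C_4+C_6=-0.09$ and $C_8+C_{10}=0.004$. We use $f_B=0.190$~GeV, $f_\pi=0.130$~GeV, $F_0^{B\to\pi}(0)=0.26$, $a_2^\pi=0.2$ and $f^S_{\eta'}=0.26$~GeV. We truncate Eq.~(\ref{eq:Phig}) at $n=2$ and allow $|B_2^g|\le20$ as in~\cite{BJ}. This covers the central value $19$ fitted at 1~GeV in~\cite{KPK}, which decreases towards higher scales.

\section{Results}
\label{sec:results}

\subsection{Non-singlet amplitudes}

All numbers below follow by substitution into the closed formulas. The errors are propagated linearly from the branching fractions. Eqs.~(\ref{eq:E}), (\ref{eq:Afree}) and~(\ref{eq:Ps}) give, in ${\rm GeV}^3$,
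\begin{equation}
|E|\le0.102\pm0.010,\qquad|A|\le0.43\pm0.03,\qquad|P_s|\le0.032\pm0.002.
\label{eq:num1}
\end{equation}
These bounds put no restriction on the electroweak amplitudes. Their only hadronic assumptions are those of Eq.~(\ref{eq:side}), which are also made in~\cite{Fang}.

With $(C_9+C_{10})/(C_1+C_2)=-0.009$, Eqs.~(\ref{eq:ETR}) and~(\ref{eq:num1}) limit the $Q_{9,10}$ part of $\Delta$ to $0.007~{\rm GeV}^3$. We take $\delta=0.01~{\rm GeV}^3$, which is $6\%$ of $|P_{00}|$. Then $m_0=0.98\times10^{-3}~{\rm GeV}^3$, and Eq.~(\ref{eq:A}) yields
\begin{equation}
|A|\le(0.33\pm0.04)~{\rm GeV}^3.
\end{equation}
If $E$ saturates its own bound, Eq.~(\ref{eq:joint}) lowers the central value to $0.19~{\rm GeV}^3$. Such large values of $A$ must be nearly collinear with the penguin amplitude. Indeed, for $|A_{\rm CP}|=0.09\pm0.10$~\cite{BRV}, Eq.~(\ref{eq:perp}) gives $|(A+T_P)_\perp|\le(0.03\pm0.03)~{\rm GeV}^3$. The extremal amplitudes in Eq.~(\ref{eq:extremal}) have no direct CP asymmetries, and their mixing-induced asymmetry in $K^0\bar K^0$ has modulus $0.15$. Present measurements do not exclude them.

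A lower bound on penguin annihilation requires some limit on $U_s$. Allowing $|U_s|\le0.2~{\rm GeV}^3$, twice the largest value possible for $E$, we find from Eq.~(\ref{eq:Pstwo})
\begin{equation}
0.0108\le\bigl|\beta_4+\tfrac14\beta_{4,EW}\bigr|\le0.0122,
\end{equation}
with an experimental error of $0.0007$ at either end.

In contrast, $\beta_1=0$ is allowed. It requires $|P_{+-}/P_s|\simeq1.5$, whereas the decay constants give $f_Bf_K^2/(f_{B_s}f_\pi^2)\simeq1.18$. Non-factorizable breaking of about $30\%$ is thus enough to remove the evidence for $W$ exchange from the two pure annihilation rates.

\subsection{Singlet amplitudes}

Our input gives $A_S=18.8\,(B_2^g/20)$ and $\beta_{Si}=3.4\times10^{-3}\,b_{Si}$. Hence
\begin{equation}
\bigl(\beta_{S1},\,\beta_{S2},\,\beta_{S4},\,\beta_{S4,EW}\bigr)
=\bigl(11,\,-3.7,\,-0.9,\,0.04\bigr)\times10^{-3}\;\frac{B_2^g}{20}.
\label{eq:num2}
\end{equation}

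The comparison with~\cite{HT} needs one more step. There the singlet part $F_S$ of the $B\to\eta^{(\prime)}$ form factor is set to zero, so that the first class of diagrams is absorbed into the $\beta_{Si}$. This adds approximately $\rho\alpha_2$, $\rho\alpha_1$ and $\rho\alpha_3$ to $\beta_{S1}$, $\beta_{S2}$ and $\beta_{S4}$, where
\begin{equation}
\rho=\frac{F_S\,f_\pi}{F_0^{B\to\pi}(0)\,f^S_{\eta'}}.
\end{equation}
Light-cone sum rules give a singlet part of up to $20\%$ of the $B\to\eta'$ form factor~\cite{BJ}, i.e.\ $|F_S|\lesssim0.04$ and $|\rho|\lesssim0.08$. Table~\ref{tab:summary} shows the results in both conventions, using $|\alpha_1|=1$, $|\alpha_2|=0.25$ and $|\alpha_3|\le0.01$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Amplitude & $SU(3)$ fit~\cite{HT} & This work & Status\\
\hline
$|\beta_1|$ & $0.09$ (best fit) & $\le0.081\pm0.008$ & optimal bound\\
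$|\beta_2|$ & set equal to $|\beta_1|$ & $\le0.26\pm0.03$ & optimal bound\\
$|\beta_4|$ & $\lesssim0.1$ & $\le0.013\pm0.001$ & optimal bound\\
\hline
$|\beta_{S1}|$ & $\lesssim0.3$ & $\lesssim0.011\ (0.03)$ & ${\cal O}(\alpha_s)$ calculation\\
$|\beta_{S2}|$ & $\lesssim0.3$ & $\lesssim0.004\ (0.08)$ & ${\cal O}(\alpha_s)$ calculation\\
$|\beta_{S4}|$ & $\lesssim0.1$ & $\lesssim0.001\ (0.002)$ & ${\cal O}(\alpha_s)$ calculation\\
\hline
\end{tabular}
\caption{Our results and the values quoted in~\cite{HT}. Our entry for $\beta_4$ refers to $\beta_4+\beta_{4,EW}/4$. For unrestricted $\Delta$ the bound on $|\beta_2|$ is $0.34\pm0.02$. Numbers in parentheses include the singlet part of the form factor.\label{tab:summary}}
\end{table}

\subsection{Estimating the size of neglected effects}

The two halves of Table~\ref{tab:summary} have a different status. The upper half follows exactly from the stated conditions. A fit with channel-independent coefficients, such as that of~\cite{Fang}, may return narrower intervals, and we do not claim to improve on these numerically. Our optimality proof shows that any such narrowing must come from the additional assumptions or from the CP asymmetries of the four modes themselves.

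The lower half is a leading-order calculation and not a strict bound. Three-particle states of the $B$ meson and twist-four terms of the $\eta^{(\prime)}$, including its mass, enter at the same power as Eq.~(\ref{eq:AS}). They may change $A_S$ by a factor of order one, and we have not shown that they are endpoint finite. The standard non-singlet calculation has a similar limitation~\cite{ARS}. Furthermore, the cancellation in Eq.~(\ref{eq:cancel}) holds at tree level only, and the leading-power terms allowed by~\cite{WZ} can appear at ${\cal O}(\alpha_s^2)$. Their natural size in $\beta_{S1}$ is $\alpha_s/\pi$ times the spectator-scattering part of $\alpha_2$, or about $0.02$. This order-of-magnitude estimate is comparable to Eq.~(\ref{eq:num2}) and far below $0.3$.

\section{Conclusion and Outlook}
\label{sec:concl}

We have studied the weak annihilation amplitudes of $B\to PP$ decays without the channel independence on which the global fits rely. For the non-singlet amplitudes the extremal problem has a closed solution. It limits $\beta_1$ to about $0.08$ and penguin annihilation to about $0.013$, however large the $SU(3)$ breaking is. It also shows that the branching fractions alone cannot constrain $\beta_2$ to better than about $0.26$.

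The singlet amplitudes were the least constrained ones in the $SU(3)$ analysis. At ${\cal O}(\alpha_s)$ and in the two-particle approximation, their previously missing terms arise entirely from the transverse momentum of the spectator. They are finite and at most at the percent level. In a fit such as that of~\cite{Fang}, Eq.~(\ref{eq:bS}) replaces five complex parameters by the single real number $B_2^g$, up to the small electroweak term proportional to $A^f_{S3}$.

Better measurements of the $K^-K^0$ and $K^0\bar K^0$ rates will reduce the uncertainty of the bound on $\beta_2$. Time-dependent asymmetries in $B^0\to K^+K^-$ would decide whether $\beta_1$ differs from zero. On the theory side, the next step is to include the higher Fock states in the singlet amplitudes.

\end{document}
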